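# An elementary proof of the Haus–Maspero theorem on growth of Sobolev norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haus and Maspero proved that a smooth bounded force can make the Sobolev norms of a semiclassical anharmonic oscillator grow logarithmically, for times of order $\log^{1/2}(1/\hbar)$. We prove this theorem with one explicit classical orbit and one Gronwall inequality. The proof needs no pseudodifferential calculus and no approximate solution, and it gives a longer time interval. In a separate section we show that the initial datum can also be chosen independent of $\hbar$.

## 1. Introduction

Fix integers $d\ge1$ and $l\ge2$, and put $W(s)=s^{2l}/(2l)$. For $0<\hbar\le1$ consider

$$
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2}{2}\Delta+\sum_{j=1}^dW(x_j)+\beta(t)x_1\Big)\psi,\qquad \psi(0)=\psi_0,\qquad x\in\mathbb R^d. \tag{1}
$$

Write $\|\cdot\|$ for the $L^2$ norm. The Sobolev norms are

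$$
\|\psi\|_r=\|H_l^{r/2}\psi\|,\qquad H_l=1-\hbar^2\Delta+\sum_{j=1}^dW(x_j).
$$

The space $\mathcal H^\infty$ on which they are all finite is the Schwartz space $\mathcal S$. Let $C_b^\infty$ be the space of smooth real functions on $\mathbb R$ that are bounded together with all their derivatives.

### The known result

**Theorem (Haus–Maspero [8, Theorem 1.1]).** *There are $\psi_0\in\mathcal H^\infty$ and $\beta\in C_b^\infty$ with the following property. For every $r\in\mathbb N$ there are $\hbar_0,K_1,K_2,K_3>0$ such that, for $0<\hbar\le\hbar_0$,*

$$
\|\psi(t)\|_r\ge K_1[\log(2+t)]^r\qquad\text{whenever}\quad 2\le t\le K_2[\log(K_3/\hbar)]^{1/2}.
$$

In the proof in [8], $\beta$ is independent of $\hbar$, while $\psi_0$ is a normalized Gaussian of width $\sqrt\hbar$.

To my knowledge, this is the best previous lower bound for (1), and [8] contains its only proof. For $d=1$ and fixed $\hbar$, the norms grow more slowly than every positive power of $t$ [11, 3]. For the harmonic oscillator, $l=1$, polynomial growth occurs [2]. The introduction of [10] gives a recent overview.

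### What is new

The main contribution is a short proof of the following form of the theorem.

**Theorem 1.** *Let $\psi_0(x)=(\pi\hbar)^{-d/4}e^{-|x-x_*|^2/(2\hbar)}$ with $x_*=(1,0,\dots,0)$. Let $\beta\in C_b^\infty$ be the explicit function (7) below, which depends only on $l$. There are $K,\hbar_0>0$, depending only on $l$, such that*

$$
\|\psi(t)\|_r\ge[K\log(2+t)]^r\qquad\text{for all } r\ge1 \tag{2}
$$

*whenever $0<\hbar\le\hbar_0$, $t\ge0$ and $20\,l\,t\log(2+t)\le\log(1/\hbar)$.*

Since $\log(2+t)\le t$ for $t\ge2$, this gives the Haus–Maspero theorem with $K_1=K^r$, $K_2=(20l)^{-1/2}$ and $K_3=1$. The case $r=0$ is conservation of the $L^2$ norm. Each initial norm $\|\psi_0\|_r$ is bounded uniformly in $\hbar$, because $H_l^k\psi_0$ is $\psi_0$ times a polynomial in $(x,\hbar)$.

The whole proof is in Sections 2 and 3. It replaces the three parts of the original proof as follows.

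| Task | Proof in [8] | Proof here |
|---|---|---|
| Find a growing classical orbit | A feedback equation modelled on [9], a recursion for the energy, sub- and supersolutions, estimates of passage times | The formula (6) |
| Compare quantum and classical motion | Weyl calculus, the Calderón–Vaillancourt and Egorov theorems, a Sobolev version of the coherent state approximation [4] | One Gronwall inequality (Lemma 3) |
| Treat every $r$ | Propagator bounds in every Sobolev space, uniform in $\hbar$ | Jensen's inequality |

A few more lines extend (2) to times $[\log(1/\hbar)]^{1+\varepsilon}$ for some $\varepsilon>0$, beyond the Ehrenfest scale $\log(1/\hbar)$ (Corollary 4).

The statement in [8] names $\psi_0$ before $\hbar$, so it can also be read as asking for a single datum that works for all small $\hbar$. The proof in [8] does not give this. We prove this reading too, in Section 4, which is not needed for Theorem 1.

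**Theorem 2.** *Fix any $u_0\in C_c^\infty(\mathbb R)$ with $\|u_0\|=1$, and let $\psi_0(x)=u_0(x_1)\cdots u_0(x_d)$. There are $\beta\in C_b^\infty$ and $K,K_2,\hbar_0>0$, depending only on $l$ and $u_0$, such that (2) holds whenever $0<\hbar\le\hbar_0$ and $0\le t\le K_2[\log(1/\hbar)]^{1/2}$.*

**Sources of the ideas.** Golse and Paul [7] compare quantum and classical motion by a Gronwall estimate for a quadratic cost, assuming a Lipschitz force. Our force is not Lipschitz, so we add to their cost the Taylor remainder of the convex potential, as in the relative entropy method [5]. The orbit (6) is written in the usual amplitude and phase variables of the oscillator, used for example in [6]. The plan of following a growing classical orbit with a wave packet is that of [8].

## 2. A reduction and a Gronwall inequality

The only result we quote is well-posedness. *For fixed $\hbar$ and $\beta\in C_b^\infty$, equation (1) has a unitary propagator on $L^2$, and each datum in $\mathcal S$ gives a unique solution in $C^1(\mathbb R;\mathcal S)$* [11, Theorem 1.2 and Section 5]. This defines the solution and justifies differentiating the expectation values below. No uniformity in $\hbar$ is needed.

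**Reduction to the energy in one dimension.** Our data are products of unit vectors, and (1) separates. Thus $\psi(t)=u(t)\otimes\chi(t)$, where $\chi(t)$ is a unit vector in the variables $x_2,\dots,x_d$, and the unit vector $u(t)\in L^2(\mathbb R)$ solves

$$
i\hbar\,\partial_tu=h(t)u,\qquad h(t)=\tfrac12P^2+W(x)+\beta(t)x,\qquad P=-i\hbar\,\partial_x. \tag{3}
$$

From now on $x\in\mathbb R$. Put

$$
\mathcal E(t)=1+\tfrac12\|Pu(t)\|^2+\langle u(t),Wu(t)\rangle .
$$

For $r\ge1$, Jensen's inequality for the spectral measure of $H_l$ gives

$$
\|\psi(t)\|_r^2\ge\langle\psi(t),H_l\psi(t)\rangle^r\ge\mathcal E(t)^r .
$$

So to obtain (2), it suffices to prove $\sqrt{\mathcal E(t)}\ge K\log(2+t)$.

**The relative energy.** The classical equation corresponding to (3) is

$$
\dot q=p,\qquad \dot p=-W'(q)-\beta(t). \tag{4}
$$

Define

$$
B(x,q)=W(x)-W(q)-W'(q)(x-q)+\tfrac12(x-q)^2 .
$$

Since $W$ is convex, $B(x,q)\ge\frac12(x-q)^2$.

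**Lemma 3.** *Let $u$ be a Schwartz solution of (3), not necessarily normalized, and let $(q,p)$ solve (4). Then*

$$
D(t)=\tfrac12\|(P-p(t))u(t)\|^2+\int B(x,q(t))\,|u(t,x)|^2\,dx
$$

*satisfies, for $t\ge0$,*

$$
D(t)\le D(0)\exp\int_0^t\big(1+2l|p(s)|\big)\,ds .
$$

*Proof.* Write $A_1\circ A_2=\frac12(A_1A_2+A_2A_1)$ and $G=W'(x)-W'(q)$. By (3),

$$
\frac d{dt}\langle u,Au\rangle=\langle u,(\mathcal LA)u\rangle,\qquad \mathcal LA=\partial_tA+\frac i\hbar[h(t),A].
$$

The map $\mathcal L$ obeys the Leibniz rule. Moreover $\mathcal L(P-p)=-G$, and $\mathcal Lf=\partial_tf+P\circ\partial_xf$ for multiplication by $f(t,x)$. Hence

$$
\begin{aligned}
\mathcal L\big(\tfrac12(P-p)^2\big)&=-(P-p)\circ G,\\
\mathcal LB&=P\circ(G+x-q)-p\,\big(1+W''(q)\big)(x-q).
\end{aligned}
$$

The terms $P\circ G$ cancel in the sum, leaving

$$
\dot D=\big\langle u,\big((P-p)\circ(x-q)\big)u\big\rangle+p\,\langle u,Ru\rangle,\qquad R=G-W''(q)(x-q).
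$$

The first term is at most $\frac12\|(P-p)u\|^2+\frac12\|(x-q)u\|^2\le D$. For the second, Taylor's formula gives

$$
R=\int_q^x(x-s)\,W'''(s)\,ds,\qquad B=\int_q^x(x-s)\big(1+W''(s)\big)\,ds .
$$

Young's inequality $(2l-2)|s|^{2l-3}\le1+(2l-3)s^{2l-2}$ shows that $|W'''|\le2l(1+W'')$. Therefore $|R|\le2lB$, and $\dot D\le(1+2l|p|)D$. ∎

## 3. Proof of Theorem 1

In this section $C$ denotes constants depending only on $l$.

**Step 1. Choose the orbit and read off the force.** Let $c$ solve $c''+c^{2l-1}=0$ with $c(0)=1$ and $c'(0)=0$. Conservation of energy gives

$$
l\,(c')^2+c^{2l}=1. \tag{5}
$$

So $c$ is defined on $\mathbb R$. Its derivatives are polynomials in $c$ and $c'$, and hence are bounded. Put

$$
\lambda(t)=\log(e+t^2),\qquad a=\lambda^{1/l},\qquad \theta(t)=\int_0^ta(s)^{l-1}ds,\qquad q=a\,c(\theta). \tag{6}
$$

Then $p=\dot q=\dot a\,c(\theta)+\lambda\,c'(\theta)$. When we differentiate again, the term $a^{2l-1}c''(\theta)$ equals $-q^{2l-1}$. Thus $(q,p)$ solves (4) with

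$$
\beta=-\ddot a\,c(\theta)-(l+1)\,a^{l-1}\dot a\,c'(\theta). \tag{7}
$$

Both $\beta$ and each of its derivatives are finite linear combinations of products of a bounded factor $c^{(k)}(\theta)$, a power of $a$, and one or more factors $a^{(j)}$ with $j\ge1$. Powers of $a$ grow like powers of $\log|t|$, whereas $a^{(j)}=O(1/|t|)$ for $j\ge1$. Hence $\beta\in C_b^\infty$.

We also have $(q(0),p(0))=(1,0)$ and, for $t\ge0$,

$$
|\dot a|\le1\le\lambda,\qquad |p|\le2\lambda,\qquad \log(2+t)\le\lambda\le2\log(2+t).
$$

**Step 2. The wave packet follows the orbit.** The datum of (3) is $u_0=(\pi\hbar)^{-1/4}e^{-(x-1)^2/(2\hbar)}$. Since $Pu_0=i(x-1)u_0$,

$$
D(0)=\int\Big(\tfrac12(x-1)^2+B(x,1)\Big)|u_0|^2\,dx\le C\hbar,
$$

because the polynomial in parentheses is divisible by $(x-1)^2$. Let $t$ be in the range of Theorem 1. If $\hbar_0$ is small, Lemma 3 gives

$$
D(t)\le C\hbar\,e^{10\,l\,t\log(2+t)}\le C\sqrt\hbar\le\tfrac12 .
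$$

Hence $\|(x-q)u\|\le1$ and $\|(P-p)u\|\le1$.

**Step 3. Conclusion.** Since $\|u\|=1$, the triangle and Hölder inequalities give

$$
\begin{aligned}
|q|&\le1+\|xu\|\le1+(2l\mathcal E)^{1/(2l)},\\
|\lambda c'(\theta)|&\le1+|p|\le2+\|Pu\|\le2+\sqrt{2\mathcal E}.
\end{aligned}
$$

By (5) and $\mathcal E\ge1$,

$$
\log^2(2+t)\le\lambda^2=l\,\big(\lambda c'(\theta)\big)^2+q^{2l}\le C\,\mathcal E(t).
$$

By the reduction in Section 2, this proves Theorem 1. ∎

### A longer time interval

Equation (3) gives the energy identity

$$
\dot{\mathcal E}=-\beta\,\langle u,Pu\rangle. \tag{8}
$$

Since the force (7) is weak, the energy already gained cannot be lost quickly.

**Corollary 4.** *There is $\varepsilon=\varepsilon(l)>0$ such that, with smaller $K$ and $\hbar_0$, the solution in Theorem 1 satisfies (2) for $0\le t\le[\log(1/\hbar)]^{1+\varepsilon}$.*

*Proof.* Since $a^{l-1}\dot a=\dot\lambda/l$, formulas (7) and (8) give $|\frac d{dt}\sqrt{\mathcal E}|\le|\beta|\le C_0/t$ for $t>0$. Let $\alpha=\min\{1,K/(2C_0)\}$ and $T=[\log(1/\hbar)]^{1-\alpha/3}$. For small $\hbar$ we have $T\ge2$, and the proof above gives $\sqrt{\mathcal E(t)}\ge K\log(2+t)$ on $[0,T]$. For $T\le t\le T^{1+\alpha}$,

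$$
\sqrt{\mathcal E(t)}\ge(K-C_0\alpha)\log T\ge\tfrac K4\log t\ge\tfrac K8\log(2+t).
$$

Finally $(1-\alpha/3)(1+\alpha)\ge1+\alpha/3$, so $\varepsilon=\alpha/3$ works. ∎

## 4. A datum independent of ℏ: proof of Theorem 2

A fixed datum $u_0$ corresponds to classical particles that start at rest with density $\rho=|u_0|^2$. We raise their mean energy by short kicks. As in Fermi acceleration, the gain comes from the term of second order in the kick. Lemma 3 then transfers the growth to (3). Constants may now depend on $l$ and $u_0$.

For $z=(q,p)$ let $E(z)=p^2/2+W(q)$. Along solutions of (4),

$$
\dot E=-\beta p,\qquad \Big|\frac d{dt}\sqrt{1+E}\Big|\le|\beta|. \tag{9}
$$

In particular, all solutions are global. Let $(X_t(z),Y_t(z))$ be the solution with $\beta=0$ that starts at $z$.

**Lemma 5.** *For $t\ge0$ we have $\partial_pY_t(z)\ge1-4l^2t^2\,(1+E(z))$.*

*Proof.* Write $X=X_t(z)$ and $E=E(z)$. The function $v=\partial_pX$ solves

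$$
\ddot v+W''(X)v=0,\qquad v(0)=0,\qquad \dot v(0)=1,
$$

and $\dot v=\partial_pY_t(z)$. If $E=0$, then $v=t$ and we are done.

Let $E>0$. Direct differentiation shows that $\dot X$ and $X+(l-1)t\dot X$ solve the same linear equation. Comparing initial data, and using $lp^2+q^{2l}=2lE$, we get

$$
2lE\,v=(pX-q\dot X)+(l-1)\,t\,p\dot X .
$$

The expression $pX-q\dot X$ vanishes at $t=0$ and has derivative $p\dot X+qX^{2l-1}$. Conservation of energy gives $|p\dot X|\le2E$ and $|qX^{2l-1}|\le2lE$. Hence $|v|\le2t$. Also $0\le W''(X)\le4l^2(1+E)$. Integrating $\ddot v=-W''(X)v$ proves the claim. ∎

Fix $b\in C_c^\infty((0,1))$ with $b\ge0$ and $\int b=1$, and write $b_\tau(s)=\tau^{-1}b(s/\tau)$. Let $z_y=(q_y,p_y)$ solve (4) with $z_y(0)=(y,0)$, and put

$$
m(t)=\int\big(1+E(z_y(t))\big)\rho(y)\,dy .
$$

**Lemma 6.** *There are $\beta\in C_b^\infty$ and $\gamma>0$ such that $m(t)\ge\frac\gamma4\log^2(2+t)$ for all $t\ge0$.*

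*Proof.* Take

$$
\beta(t)=\sum_{n\ge0}\sigma_n\,\epsilon_n\,b_{\tau_n}(t-n),\qquad \epsilon_n=(n+1)^{-1/3},\qquad \tau_n=\frac1{8l\log(n+3)},
$$

with $\sigma_n\in\{0,1,-1\}$ to be chosen inductively. The $n$th term is supported in $(n,n+1)$, and $\epsilon_n\tau_n^{-k}\to0$ for every $k$. So $\beta\in C_b^\infty$ for any choice of the $\sigma_n$. By (9) and $\epsilon_n\le1$, every solution $z$ of (4) satisfies

$$
1+E(z(s))\le4\big(1+E(z(t))\big)\qquad\text{for } s,t\in[n,n+1]. \tag{10}
$$

Suppose $\sigma_0,\dots,\sigma_{n-1}$ have been chosen, so that every $z_y(n)$ is determined. If $m(n)\ge\log^2(n+3)$, put $\sigma_n=0$. Then $m(n+1)=m(n)$.

Otherwise we take $\sigma_n=\pm1$. Differentiating $s\mapsto Y_{t-s}(z(s))$ gives Alekseev's variation of constants formula [1]:

$$
p(t)=Y_{t-n}(z(n))-\int_n^t\beta(s)\,(\partial_pY_{t-s})(z(s))\,ds .
$$

Inserting this in $\dot E=-\beta p$, we obtain

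$$
\begin{aligned}
E(z(n+1))-E(z(n))={}&-\int_n^{n+1}\beta(t)\,Y_{t-n}(z(n))\,dt\\
&+\int_n^{n+1}\!\!\int_n^t\beta(t)\beta(s)\,(\partial_pY_{t-s})(z(s))\,ds\,dt .
\end{aligned}
$$

Put $z=z_y$ and average against $\rho(y)\,dy$. The first term is linear in $\sigma_n$, and we choose the sign so that its average is nonnegative. In the second term, the weight $\beta(t)\beta(s)$ is nonnegative, has integral $\epsilon_n^2/2$, and vanishes unless $t-s\le\tau_n$. Lemma 5 and (10) therefore give

$$
m(n+1)-m(n)\ge\tfrac12\epsilon_n^2\big(1-16\,l^2\tau_n^2\,m(n)\big)\ge\tfrac14\epsilon_n^2 .
$$

Choose $\gamma\in(0,1]$ such that $\gamma\,[\log^2(n+3)-\log^2(n+2)]\le\epsilon_n^2/4$ for all $n\ge0$. This is possible because the bracket is $O(n^{-1}\log n)$. Starting from $m(0)\ge1$, the two cases give $m(n)\ge\gamma\log^2(n+2)$ by induction. For $t\in[n,n+1]$, (10) yields $m(t)\ge\frac14m(n+1)\ge\frac\gamma4\log^2(2+t)$. ∎

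*Proof of Theorem 2.* Take $\beta$ from Lemma 6 and put $\delta=\sqrt\hbar$. Let $w_y$ solve (3) with datum

$$
w_y(0,x)=u_0(x)\,b_\delta(x-y).
$$

It vanishes unless $y$ lies in a fixed compact interval $I\supset\operatorname{supp}u_0$. Since $\int b_\delta=1$, linearity gives $u(t)=\int_Iw_y(t)\,dy$ in $L^2$.

The datum $w_y(0)$ is supported in $[y,y+\delta]$. On that interval, uniformly in $y\in I$,

$$
|w_y(0)|\le C/\delta,\qquad |Pw_y(0)|\le C,\qquad B(x,y)\le C\delta^2 .
$$

So the pair $(w_y,z_y)$ has $D(0)\le C\delta$. By (9), $|p_y(t)|\le C(1+t)$ for $t\ge0$. Lemma 3 now gives

$$
\|(P-p_y(t))\,w_y(t)\|\le C\hbar^{1/4}e^{Ct^2}.
$$

By unitarity,

$$
\langle u(t),w_y(t)\rangle=\int\rho(x)\,b_\delta(x-y)\,dx=\rho(y)+O(\delta).
$$

Using the symmetry of $P$ and these two estimates, we find

$$
\langle u,Pu\rangle=\int_I\langle u,Pw_y\rangle\,dy=\int p_y\,\rho(y)\,dy+O\big(\hbar^{1/4}e^{Ct^2}\big).
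$$

Multiply by $-\beta$. By (8) and (9), the result is $\dot{\mathcal E}=\dot m+O(\hbar^{1/4}e^{Ct^2})$. Also $\mathcal E(0)=m(0)+\frac12\|Pu_0\|^2\ge m(0)$. Hence, for some constant $C_1$,

$$
\mathcal E(t)\ge m(t)-C_1\hbar^{1/4}e^{C_1t^2}\qquad(t\ge0).
$$

If $8C_1t^2\le\log(1/\hbar)$ and $\hbar$ is small, the error is at most $C_1\hbar^{1/8}\le\frac12\le\frac12m(t)$. Thus $\mathcal E(t)\ge\frac\gamma8\log^2(2+t)$, and the reduction in Section 2 gives (2). ∎
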